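\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbS}{\mathbb S^{d-1}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}

\title{Uniform stability for the reconstruction of absorption\\ in a semilinear transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a nonlinear absorption coefficient in radiative transport from absorbed energy data. For smooth coefficients and isotropic scattering and sources, Ren and Zhong proved a weighted $L^1$ stability estimate that is uniform in the Knudsen number, and asked whether the weight is needed. We show that it is not. Uniform Lipschitz stability holds without a weight in every $L^r$, $1\le r\le\infty$, for bounded measurable coefficients, anisotropic sources and all uniformly integrable phase functions. For bounded phase functions the constant grows exponentially with the size of the medium measured in diffusion lengths, and this growth is optimal. For arbitrary phase functions, uniform H\"older stability is true and uniform Lipschitz stability is false. We also recover the individual multi-photon coefficients, uniformly in the Knudsen number, from finitely many illuminations of arbitrarily large intensity.
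\end{abstract}

\noindent{\bf Key words.} {\small semilinear radiative transport, inverse problems, Lipschitz stability, diffusion scaling, De Giorgi iteration, photoacoustic imaging, multi-photon absorption}

\section{Introduction}

This paper concerns the stability with which absorption can be recovered from internal data in a radiative transport model, and how that stability depends on the Knudsen number. The problem arises in quantitative photoacoustic imaging of multi-photon absorption.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex open set of diameter $\ell$. Write $X=\Omega\times\bbS$, and let $\Gamma_-$ and $\Gamma_+$ be the incoming and outgoing boundaries of $X$. For a Knudsen number $\eps\in(0,1]$, the model is
\begin{equation}\label{eq:model}
\begin{aligned}
v\cdot\nabla u+\eps\Sigma_a(\aver u)\,u&=\eps^{-1}\Sigma_s(x)(\cK u-u)&&\text{in }X,\\
u&=f&&\text{on }\Gamma_-,
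\end{aligned}
\end{equation}
where
\[
\aver u=\int_{\bbS}u(x,v)\,dv,\qquad \cK u(x,v)=\int_{\bbS}p(x,v,v')u(x,v')\,dv'.
\]
The measure $dv$ has total mass one. The phase function $p\ge0$ has integral one in $v$ and in $v'$. Only bounded nonnegative solutions are considered. The quantities $\Sigma_s$, $p$ and $f$ are known, and the datum is the absorbed energy
\[
H_\eps=\eps\Sigma_a(\aver u)\aver u .
\]

Inverse problems with such data are treated in \cite{BJJ,MR,WZ,BKT} for linear transport, in \cite{RZhang} for nonlinear diffusion, and in \cite{RZ21,LRZ} for semilinear transport. With boundary data instead, stability deteriorates as $\eps\to0$; see \cite{LLU,ZZ,DFRV}. The work closest to ours is that of Ren and Zhong \cite{RZ25}. They prove an $L^1$ estimate whose constant grows like $e^{C/\eps}$ \cite[Theorem 3.3]{RZ25}, and deduce an $L^r$ estimate with H\"older exponent $1/r$. Their main estimate \cite[Theorem 4.10]{RZ25} is uniform in $\eps$, but both of its sides carry a weight that is small near $\partial\Omega$. It assumes isotropic scattering, a smooth source independent of $v$, and strictly positive $C^{k,1}$ coefficients with $k>d/2+2$. They leave open whether the weight is necessary, and we know of no later answer.

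Our first goal is to remove the weight together with these hypotheses. In Theorem~\ref{thm:main} we prove that
\begin{equation}\label{eq:intro}
\|\Sigma_a(\aver u)-\wt\Sigma_a(\aver{\wt u})\|_{L^r(\Omega)}\le C_*\,\|\eps^{-1}(H_\eps-\wt H_\eps)\|_{L^r(\Omega)},\qquad 1\le r\le\infty,
\end{equation}
with $C_*$ independent of $\eps$. The coefficients need only be bounded and nonnegative, and the source need only lie between two positive constants. The phase function must satisfy a non-concentration condition, which holds for every bounded $p$ and every $p=p_0(v\cdot v')$.

Our second goal is to show that this result is sharp in two respects. The growth of our constant with the optical size of the medium is optimal (Theorem~\ref{thm:sharp}). For a general phase function, \eqref{eq:intro} is false (Theorem~\ref{thm:trap}), although a uniform H\"older estimate survives (Theorem~\ref{thm:holder}).

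Our third goal is to recover the coefficients of a polynomial $\Sigma_a$ without the smallness condition on the sources imposed in \cite[Corollary 3.4]{RZ25}. This is done in Theorem~\ref{thm:poly}.

The proofs use no diffusion approximation. They rest on a pointwise lower bound for the probability that a particle escapes before it is absorbed. We obtain it by applying the level set method of De Giorgi and Stampacchia \cite{St} to the logarithm of that probability, in the spirit of Moser \cite{Mo}. The elliptic counterparts are the drift-independent bounds of \cite{BKNR,INRZ}. Velocity averaging \cite{GLPS} takes the place of the Sobolev inequality, as in the kinetic De Giorgi theory of \cite{GIMV}.

\section{The forward problem}\label{sec:forward}

We write $|\cdot|$ for measure, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ or $L^r(X)$, and $\cH^\infty=\{u\in L^\infty(X): v\cdot\nabla u\in L^\infty(X)\}$. Pointwise statements hold almost everywhere. The concentration of the phase function is measured by
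\[
\omega(t)=\operatorname*{ess\,sup}_{(x,v)\in X}\ \sup_{E\subset\bbS,\ |E|\le t}\ \max\Big\{\int_Ep(x,v,v')\,dv',\ \int_Ep(x,v',v)\,dv'\Big\}.
\]
We use the following conditions.
\begin{enumerate}
\item[$(\cA)$.] (Boundedness) We have $0\le\Sigma_s\le\overline\Sigma_s$ and $0<\underline f\le f\le\overline f$. The map $\Sigma_a$ sends $L^\infty_+(\Omega)$ to itself, and $\Sigma_a(m)\le\overline\Sigma_a$ whenever $0\le m\le\overline f$.
\item[$(\cB)$.] (Non-concentration) There is $\delta\in(0,1)$ with $\omega(\delta)\le1-\delta$.
\item[$(\cC)$.] (Uniform integrability) $\omega(t)\to0$ as $t\to0$.
\end{enumerate}
Condition $(\cB)$ follows from $(\cC)$, and also from $\inf p>0$. Condition $(\cC)$ holds for every $p=p_0(v\cdot v')$. We say that $\omega$ has \emph{power decay} if $\omega(t)\le c_0t^\gamma$ for some $c_0,\gamma>0$. This is the case for bounded $p$, in particular for the Henyey--Greenstein function.

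A solution of \eqref{eq:model} solves a linear equation once its absorption is frozen. We therefore study
\[
\cL_au=v\cdot\nabla u+au+\sigma(u-\cK u),\qquad 0\le a(x)\le\overline a,\quad 0\le\sigma(x)\le\overline\sigma,
\]
with $\overline a>0$. Our estimates depend on the coefficients through
\begin{equation}\label{eq:kappa}
\kappa=\ell\sqrt{\overline a(\overline a+\overline\sigma)} .
\end{equation}
Up to a dimensional factor, $\kappa$ is the diameter measured in diffusion lengths. It stays bounded in the scaling of \eqref{eq:model}. A dilation of $\Omega$ leaves $\kappa$ unchanged, so in the rest of this section we take $\ell=1$. Then $|\Omega|\le1$ and $\overline a\le\kappa$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$ and $\delta$.

\subsection{Preliminaries}

For bounded $g$ and $f$, the problem $\cL_au=g$, $u|_{\Gamma_-}=f$ has a unique solution in $\cH^\infty$, which is nonnegative if $g$ and $f$ are. Indeed, integration along chords gives a fixed-point equation for the positive operator $(v\cdot\nabla+a+\sigma)^{-1}\sigma\cK$, whose norm on $L^\infty(X)$ is at most $1-e^{-\ell\overline\sigma}$; see also \cite{ES}. We write $\cL_a^{-1}g$ for the solution with $f=0$. By comparison,
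\[
0\le\cL_a^{-1}g\le\cL_0^{-1}g\quad\text{for }g\ge0,\qquad \cL_a^{-1}a\le1 .
\]
The adjoint $\cL_a^*$ takes its data on $\Gamma_+$. The substitution $v\to-v$ turns it into an operator of the same form with the same $\omega$. Every result of this section therefore applies to $\cL_a^*$ as well.

Let $\tau_\pm(x,v)$ be the distance from $x$ to $\partial\Omega$ in the direction $\pm v$, and set
\[
\cJ g(x,v)=\int_0^{\tau_-}g(x-sv,v)\,ds,\qquad \cP g(x,v)=\int_{-\tau_+}^{\tau_-}g(x-sv,v)\,ds .
\]
The operator $\cP$ is symmetric on $L^2(X)$ and $\cP1\le1$. Moreover $\cJ g\le\cP g$ for $g\ge0$, so $\|\cJ g\|_1\le\|g\|_1$.

\begin{lemma}\label{lem:xray}
For measurable $B\subset\Omega$, $s>0$ and $0\le q\in L^1(\Omega)$,
\[
\aver{\cP\one_B}\le c_d|B|^{1/d},\qquad \int_X(\cP\one_B)^s\,\cP q\le C|B|^{\min(s,1)/d}\,\|q\|_1 .
\]
In particular, $\|\cP\one_B\|_2^2\le C|B|^{1+1/d}$.
\end{lemma}
\begin{proof}
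In polar coordinates, $\aver{\cP\one_B}(x)$ is a constant multiple of $\int_B|x-y|^{1-d}dy$. For given $|B|$, this integral is largest when $B$ is a ball centered at $x$, which gives the first bound. Since $\cP\one_B$ is constant along chords and at most one, symmetry and Jensen's inequality give
\[
\int_X(\cP\one_B)^s\cP q\le\int_\Omega q\,\aver{(\cP\one_B)^s}\le\int_\Omega q\,\aver{\cP\one_B}^{\min(s,1)} .
\]
For the last assertion take $s=1$ and $q=\one_B$.
\end{proof}

\subsection{A lower bound}

Let $w$ solve $\cL_aw=0$ with $w=1$ on $\Gamma_-$. Then $e^{-\overline a-\overline\sigma}\le w\le1$, so $\psi=-\log w$ is a nonnegative element of $\cH^\infty$ that vanishes on $\Gamma_-$. For $k\ge0$ put
\[
\psi_k=(\psi-k)_+,\qquad A_k=\{(x,v)\in X:\psi>k\},\qquad\mu(k)=|A_k| .
\]
A prime denotes evaluation at $(x,v')$. With $F(t)=e^t-1-t\ge0$, define
\[
D=\sigma\int_{\bbS}p\,F(\psi-\psi')\,dv',\qquad G=\sigma\int_{\bbS}p\,(1-e^{\psi-\psi'})_+\,dv' .
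\]

\begin{lemma}\label{lem:entropy}
For every phase function and every $k\ge0$,
\begin{gather}
\int_{A_k}D\le\int_{A_k}a,\qquad G^2\le2\sigma D,\qquad \psi_k\le\cJ\big(\one_{A_k}(a+G)\big),\label{eq:three}\\
\|a+G\|_{L^2(A_k)}\le2\kappa\,|A_k\cap\{a>0\}|^{1/2},\label{eq:L2}\\
\mu(k)\le2|\Omega|\,e^{-k/(6\kappa)}.\label{eq:tail}
\end{gather}
\end{lemma}
\begin{proof}
The equation for $w$ gives
\begin{equation}\label{eq:psi}
v\cdot\nabla\psi=a+\sigma\int p\,(1-e^{\psi-\psi'})\,dv'=a-D-\sigma\int p\,(\psi-\psi')\,dv' .
\end{equation}
We integrate \eqref{eq:psi} over $A_k$. The left side gives $\int_Xv\cdot\nabla\psi_k$, which is nonnegative because $\psi_k$ vanishes on $\Gamma_-$. By convexity, $\one_{A_k}(\psi-\psi')\ge\psi_k-\psi_k'$. The normalization of $p$ gives $\iint p\,(\psi_k-\psi_k')\,dv\,dv'=0$. This proves the first inequality in \eqref{eq:three}.

The function $2F(t)-(1-e^t)^2$ vanishes at $0$ and has derivative $-2(1-e^t)^2$, so it is nonnegative for $t\le0$. Jensen's inequality then gives the second inequality. The third follows by integrating $v\cdot\nabla\psi_k\le\one_{A_k}(a+G)$ along chords.

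The first two inequalities imply \eqref{eq:L2}, since $\overline a+\sqrt{2\overline a\,\overline\sigma}\le2\kappa$. Consequently
\[
t\,\mu(k+t)\le\int_X\psi_k\le\int_{A_k}(a+G)\le2\kappa\,\mu(k).
\]
Thus $\mu(k+4\kappa)\le\mu(k)/2$, and \eqref{eq:tail} follows because $\log2>2/3$.
\end{proof}

Under $(\cB)$, the tail bound improves to a pointwise bound.

\begin{theorem}\label{thm:lower}
Assume $(\cB)$, and let $\alpha=1/(6d)$. For every $k\ge0$,
\begin{equation}\label{eq:sup}
\|\psi\|_\infty\le k+C\big(1+\overline a+\kappa\,\mu(k)^\alpha\big).
\end{equation}
In particular, $w\ge e^{-C(1+\kappa)}$ in $X$.
\end{theorem}
\begin{proof}
We use $(\cB)$ in the following form: if $E\subset\bbS$ and $|E|\le\delta$, then $\int_{\bbS\setminus E}p\,dv'\ge\delta$.

\emph{Step 1: halving a level set.} Fix $k\ge0$ and $t>0$. Write $\mu=\mu(k)$ and
\[
B=\big\{x\in\Omega:\ |\{v:\psi(x,v)>k+t\}|>\delta\big\}.
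\]
Then $|B|\le\mu/\delta$. By Lemmas~\ref{lem:xray} and~\ref{lem:entropy},
\[
\delta t|B|\le\int_X\one_B\psi_k\le\int_{A_k}(a+G)\,\cP\one_B\le C\kappa\,\mu^{1/2}|B|^{\frac12+\frac1{2d}}\le C\kappa\,\mu^{1+\frac1{2d}} .
\]
Suppose that $(x,v)\in A_{k+2t}$ and $x\notin B$. Then $\psi-\psi'>t$ on a set of directions $v'$ whose $p$-mass is at least $\delta$. Hence $D\ge\sigma\delta t^2/2$, and $G\le\sqrt{2\sigma D}\le2D/(\sqrt\delta\,t)$. Splitting the integral according to whether $x\in B$, we get
\[
t\,\mu(k+3t)\le\int_X\psi_{k+2t}\le\int_{A_{k+2t}}(a+G)\le\overline a\mu+\frac{2\overline a\mu}{\sqrt\delta\,t}+2\kappa\,\mu^{1/2}|B|^{1/2}.
\]
With the bound on $|B|$, this becomes
\[
\mu(k+3t)\le\mu\Big[\frac{\overline a}{t}+\frac{C\overline a}{t^2}+C\Big(\frac{\kappa\mu^\alpha}{t}\Big)^{3/2}\Big].
\]
There is therefore a constant $C_1$ such that
\begin{equation}\label{eq:halve}
t\ge C_1\big(\overline a+\sqrt{\overline a}+\kappa\,\mu(k)^\alpha\big)\quad\Longrightarrow\quad\mu(k+3t)\le\tfrac12\mu(k).
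\end{equation}

\emph{Step 2: finitely many iterations.} Let $k_0=k$, $\mu_0=\mu(k)$ and
\[
k_{j+1}=k_j+3C_1\big(\overline a+\sqrt{\overline a}+\kappa(2^{-j}\mu_0)^\alpha\big).
\]
By \eqref{eq:halve}, $\mu(k_j)\le2^{-j}\mu_0$. We stop at the least $n\ge0$ for which
\begin{equation}\label{eq:stop}
\overline\sigma\,(2^{-n}\mu_0)^{1/d}\le1+\overline a .
\end{equation}
Put $y=\overline\sigma\mu_0^{1/d}/(1+\overline a)$. Then $n=0$ if $y\le1$, and $n\le1+d\log_2y$ otherwise. In both cases $n\le C\sqrt y$. Since $\overline a+\sqrt{\overline a}\le\sqrt{2\overline a(1+\overline a)}$ and $\mu_0\le1$,
\[
n(\overline a+\sqrt{\overline a})\le C\sqrt{\overline a\,\overline\sigma}\,\mu_0^{1/(2d)}\le C\kappa\mu_0^\alpha .
\]
Summing the remaining geometric series gives $k_n\le k+C\kappa\mu_0^\alpha$.

\emph{Step 3: a pointwise bound.} We first note a comparison. If $B\subset\Omega$, $0<b\le1$, and $\cK w\ge b$ whenever $x\notin B$, then
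\begin{equation}\label{eq:compare}
w\ge b\exp(-\overline a-\overline\sigma\,\cP\one_B)\quad\text{in }X.
\end{equation}
Indeed, $z=b\exp(-\cJ(a+\sigma\one_B))$ satisfies
\[
v\cdot\nabla z+(a+\sigma)z=\sigma\one_{\Omega\setminus B}\,z\le\sigma\cK w=v\cdot\nabla w+(a+\sigma)w,
\]
and $z\le w$ on $\Gamma_-$. So $z\le w$ along every chord.

Now take $B=\{x:|\{v:\psi(x,v)>k_n\}|>\delta\}$. By \eqref{eq:stop}, $\overline\sigma|B|^{1/d}\le C(1+\overline a)$. By $(\cB)$, the bound \eqref{eq:compare} holds with $b=\delta e^{-k_n}$. At every $x\in\Omega$, Lemma~\ref{lem:xray} shows that $\cP\one_B\le c_d|B|^{1/d}/\delta$ outside a set of directions of measure at most $\delta$. Using $(\cB)$ again,
\[
\cK w\ge\delta^2e^{-k_n-C(1+\overline a)}\quad\text{in all of }X.
\]
We apply \eqref{eq:compare} once more, with $B=\emptyset$, and obtain $\psi\le k_n+C(1+\overline a)$. This proves \eqref{eq:sup}. The last assertion is the case $k=0$.
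\end{proof}

\subsection{Bounds on the solution operator}

For a general phase function, the bounds on $\cL_0^{-1}$ in \cite{ES} are exponential in $\overline\sigma$. Under $(\cB)$, Theorem~\ref{thm:lower} makes them linear.

\begin{lemma}\label{lem:resolvent}
Assume $(\cB)$, and let $\beta=\alpha/(1+\alpha)$. For measurable $E\subset\Omega$, $g\in L^\infty(X)$ and $1\le r\le\infty$,
\[
\|\cL_0^{-1}\one_E\|_\infty\le C(1+\overline\sigma|E|^\beta),\qquad\|\cL_0^{-1}g\|_r\le C(1+\overline\sigma)\|g\|_r .
\]
\end{lemma}
\begin{proof}
Take $a=\overline a\one_E$ with $\overline a=(1+\overline\sigma|E|^\beta)^{-1}$, so that $\overline a\le1$ and $\kappa^2|E|^\beta\le1$. Lemma~\ref{lem:entropy} gives $\mu(1)\le\int_X\psi\le2\kappa|E|^{1/2}$. Hence
\[
\kappa\,\mu(1)^\alpha\le C(\kappa^2|E|^\beta)^{(1+\alpha)/2}\le C,
\]
and \eqref{eq:sup} with $k=1$ gives $w\ge c$. Therefore
\[
1\ge1-w=\cL_0^{-1}(aw)\ge c\,\overline a\,\cL_0^{-1}\one_E,
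\]
which is the first bound. The choice $E=\Omega$ gives the second bound for $r=\infty$. The same bound for the adjoint gives $r=1$, and interpolation gives the other exponents.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $1<r\le\infty$. Assume $(\cB)$ if $r<\infty$, and $(\cC)$ if $r=\infty$. For each $\eta\in(0,1)$ there is $M(\eta)$ such that, for all $q\in L^\infty(\Omega)$,
\[
\big\|\aver{\cL_0^{-1}|q|}\big\|_r\le(1+\overline\sigma)\big(\eta\|q\|_r+M(\eta)\|q\|_1\big).
\]
If $r<\infty$, one can take $M(\eta)=C\eta^{-C}$ with $C=C(d,\delta,r)$. If $r=\infty$, the function $M$ depends only on $d$ and $\omega$, and it has the same form when $\omega$ has power decay.
\end{lemma}
\begin{proof}
Put $S=1+\overline\sigma$. Suppose first that $q\ge0$ vanishes outside a set $E$ with $|E|\le t\le1$. We prove two bounds.

Interpolating the $L^1$ and $L^\infty$ bounds of Lemma~\ref{lem:resolvent} for the operator $g\mapsto\cL_0^{-1}(\one_Eg)$ gives
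\begin{equation}\label{eq:first}
\big\|\aver{\cL_0^{-1}q}\big\|_r\le CS\,(S^{-1}+t^\beta)^{1-1/r}\|q\|_r .
\end{equation}

Next, $\cL_0\cJ q\ge q-\sigma\cK\cJ q$. By comparison, $\cL_0^{-1}q\le\cJ q+\cL_0^{-1}(\sigma\cK\cJ q)$. We claim that this implies
\begin{equation}\label{eq:second}
\big\|\aver{\cL_0^{-1}q}\big\|_r\le CS^2\theta(t)\|q\|_r,\qquad
\theta(t)=\begin{cases}t^{\min(r-1,1)/(dr)},&r<\infty,\\ t^{1/(2d)}+\omega(t^{1/(2d)}),&r=\infty.\end{cases}
\end{equation}
For $r<\infty$, H\"older's inequality gives $(\cJ q)^r\le(\cP\one_E)^{r-1}\cP(q^r)$. Lemma~\ref{lem:xray} then yields $\|\cK\cJ q\|_r\le\|\cJ q\|_r\le C\theta(t)\|q\|_r$. For $r=\infty$, we have $\cJ q\le\|q\|_\infty\cP\one_E$. At each $x$, Lemma~\ref{lem:xray} shows that $\cP\one_E\le c_dt^{1/(2d)}$ outside a set of directions of measure at most $t^{1/(2d)}$. Since $\cP\one_E\le1$, both $\aver{\cJ q}$ and $\cK\cJ q$ are at most $C\theta(t)\|q\|_\infty$. In either case \eqref{eq:second} follows from Lemma~\ref{lem:resolvent}.

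We use \eqref{eq:second} if $S\le\theta^{-1/2}$, and \eqref{eq:first} otherwise. This gives
\[
\big\|\aver{\cL_0^{-1}q}\big\|_r\le CS\,\theta_1(t)\|q\|_r,\qquad\theta_1=\theta^{1/2}+(\theta^{1/2}+t^\beta)^{1-1/r}.
\]
For general $q\neq0$, apply this to $|q|\one_E$ with $E=\{|q|>\|q\|_1/t\}$, which has measure at most $t$. By Lemma~\ref{lem:resolvent}, the rest of $|q|$ contributes at most $CS\|q\|_1/t$. Finally, choose $t$ so that $C\theta_1(t)\le\eta$. If $r<\infty$, or if $\omega$ has power decay, then $\theta_1(t)$ is bounded by a multiple of a positive power of $t$, which gives the stated form of $M$.
\end{proof}

\section{Reconstruction of absorption}\label{sec:inverse}

Let $a$ and $\wt a$ be measurable with values in $[0,\overline a]$. Let $u$ and $\wt u$ solve $\cL_au=0$ and $\cL_{\wt a}\wt u=0$ with the same bounded source $f\ge0$. Put $H=a\aver u$, $\wt H=\wt a\aver{\wt u}$ and $h=a-\wt a$. As in \cite{RZ25}, the starting point is the pair of identities
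\begin{equation}\label{eq:identity}
\wt u-u=\cL_a^{-1}(h\wt u),\qquad H-\wt H=h\aver{\wt u}-a\aver{\cL_a^{-1}(h\wt u)} .
\end{equation}

\subsection{Stability}

Let $w^*$ solve $\cL_a^*w^*=0$ with $w^*=1$ on $\Gamma_+$. This is the probability that a particle starting at $(x,v)$ leaves $\Omega$ before it is absorbed.

\begin{lemma}\label{lem:duality}
For every phase function, $\displaystyle\int_X|h|\,\wt u\,w^*\le\|H-\wt H\|_1$.
\end{lemma}
\begin{proof}
By \eqref{eq:identity},
\begin{equation}\label{eq:pointwise}
|h|\aver{\wt u}\le|H-\wt H|+a\aver{\cL_a^{-1}(|h|\wt u)} .
\end{equation}
The function $1-w^*$ vanishes on $\Gamma_+$ and satisfies $\cL_a^*(1-w^*)=a$. By Green's identity, the last term of \eqref{eq:pointwise} has integral $\int_X(1-w^*)|h|\wt u$. Integrating \eqref{eq:pointwise} over $\Omega$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:lip}
Assume $(\cB)$, and let $\kappa$ be given by \eqref{eq:kappa}.
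\begin{enumerate}
\item[(i)] For every bounded $f\ge0$, with $C=C(d,\delta)$,
\[
\|(a-\wt a)\aver{\wt u}\|_1\le e^{C(1+\kappa)}\|H-\wt H\|_1 .
\]
\item[(ii)] If $0<\underline f\le f\le\overline f$ and $1\le r<\infty$, then, with $C=C(d,\delta,r)$,
\[
\|a-\wt a\|_r\le C_*\|H-\wt H\|_r,\qquad C_*=\underline f^{-1}\big(\overline f/\underline f\big)^{C}e^{C(1+\kappa)} .
\]
\item[(iii)] If $(\cC)$ holds too, the inequality in (ii) holds for $r=\infty$. Its constant $C_*$ depends only on $d$, $\omega$, $\underline f$, $\overline f$ and an upper bound for $\kappa$. When $\omega$ has power decay, $C_*$ has the form given in (ii), with $C=C(d,c_0,\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The statements are invariant under dilation, so let $\ell=1$. Theorem~\ref{thm:lower} for the adjoint gives $w^*\ge e^{-C(1+\kappa)}$. Part (i) then follows from Lemma~\ref{lem:duality}.

Suppose that $\underline f\le f\le\overline f$. By comparison and Theorem~\ref{thm:lower},
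\begin{equation}\label{eq:twosided}
\underline f\,e^{-C(1+\kappa)}\le\wt u\le\overline f .
\end{equation}
Together with (i), this settles $r=1$.

Let $r>1$. Put $q=|h|\aver{\wt u}$ and $\Theta=(\overline f/\underline f)e^{C(1+\kappa)}$, so that $|h|\wt u\le\Theta q$. By \eqref{eq:pointwise},
\[
q\le|H-\wt H|+\Theta\,\overline a\,\aver{\cL_0^{-1}q}.
\]
Note that $\overline a(1+\overline\sigma)\le(1+\kappa)^2$. We apply Lemma~\ref{lem:interp} with $\eta^{-1}=2\Theta(1+\kappa)^2$ and absorb the term $\frac12\|q\|_r$ into the left side. This gives
\[
\|q\|_r\le2\|H-\wt H\|_r+\eta^{-1}M(\eta)\|q\|_1 .
\]
By (i), $\|q\|_1\le e^{C(1+\kappa)}\|H-\wt H\|_r$. Parts (ii) and (iii) now follow from \eqref{eq:twosided} and the form of $M(\eta)$.
\end{proof}

Without any condition on the phase function, we still have the following estimate.

\begin{theorem}\label{thm:holder}
For every phase function and every bounded $f\ge\underline f>0$,
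\[
\frac{\|a-\wt a\|_1}{\overline a|\Omega|}\le5\bigg(\frac{\|H-\wt H\|_1}{\underline f\,\overline a|\Omega|}\bigg)^{1/(1+12\kappa)} .
\]
\end{theorem}
\begin{proof}
Let $\ell=1$, and let $\zeta$ denote the quantity in parentheses. The claim is trivial if $\zeta\ge1$, and it follows from Lemma~\ref{lem:duality} if $\zeta=0$. So assume $0<\zeta<1$.

Apply \eqref{eq:tail} to $\cL_{\wt a}$ and to $\cL_a^*$. It shows that $\wt uw^*\ge\underline fe^{-2k}$ outside a subset of $X$ of measure at most $4|\Omega|e^{-k/(6\kappa)}$. Since $|h|\le\overline a$, Lemma~\ref{lem:duality} gives
\[
\|h\|_1\le\overline a|\Omega|\big(e^{2k}\zeta+4e^{-k/(6\kappa)}\big).
\]
Choose $k$ so that $e^{2k}\zeta=e^{-k/(6\kappa)}$.
\end{proof}

\subsection{Optimality of the constant}

A region that receives little light forces a large stability constant.

\begin{lemma}\label{lem:test}
Let $a>0$ be constant and $f=1$. Suppose that $u\le\eta$ on $B\times\bbS$ for some ball $B\subset\Omega$, and let $\wt a=a(1+\one_B)$. Then $\|H-\wt H\|_r\le2\eta\|a-\wt a\|_r$ for all $1\le r\le\infty$.
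\end{lemma}
\begin{proof}
We have $\cL_a^{-1}a\le1$, and likewise for the adjoint. So $a\cL_a^{-1}$ has norm at most one on $L^\infty(X)$ and on $L^1(X)$, hence on $L^r(X)$. Since $\wt u\le u$, the claim follows from \eqref{eq:identity}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be the unit ball, $p=1$ and $f=1$. Let $\overline a>0$ and $\overline\sigma\ge0$ be arbitrary, and take $\sigma\equiv\overline\sigma$. There are $a\ne\wt a$ with values in $[\overline a/2,\overline a]$ such that, for all $1\le r\le\infty$,
\[
\|a-\wt a\|_r\ge\frac1{12d}\,e^{\kappa/(16\sqrt d)}\,\|H-\wt H\|_r .
\]
\end{theorem}
\begin{proof}
Let $a=\overline a/2$, $z=\frac12\sqrt{a/(a+\sigma)}$ and $\lambda=z(a+\sigma)$. Then $z\le1/2$ and $\kappa\le8\lambda$. For a unit vector $\xi$, put $U_\xi=e^{\lambda x\cdot\xi}/(1+zv\cdot\xi)$. By symmetry in $v$, we have $\aver{U_\xi}\le e^{\lambda x\cdot\xi}/(1-z^2)$. Hence
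\[
\cL_aU_\xi\ge e^{\lambda x\cdot\xi}\Big(a+\sigma-\frac{\sigma}{1-z^2}\Big)\ge0 .
\]
Let $U=\frac32e^{-\lambda/\sqrt d}\sum_\xi U_\xi$, where $\xi$ runs over the $2d$ signed coordinate vectors. Then $U\ge1$ for $|x|=1$, so $u\le U$. For $|x|<1/(2\sqrt d)$ this gives $u\le6d\,e^{-\lambda/(2\sqrt d)}$. Lemma~\ref{lem:test} completes the proof.
\end{proof}

Thus the factor $e^{C(1+\kappa)}$ in Theorem~\ref{thm:lip}(ii) and (iii) is optimal up to the value of $C$, in the transport regime, the diffusion regime and every regime between them.

\section{Transition of stability regimes}

We now return to the semilinear model \eqref{eq:model}.

\subsection{Main estimate}

\begin{theorem}\label{thm:main}
Let $\Sigma_a$ and $\wt\Sigma_a$ satisfy $(\cA)$, and let $1\le r\le\infty$. Assume $(\cB)$ if $r<\infty$, and $(\cC)$ if $r=\infty$. Let $0<\eps\le1$, and let $u,\wt u\in\cH^\infty$ be nonnegative solutions of \eqref{eq:model} with absorptions $\Sigma_a,\wt\Sigma_a$ and data $H_\eps,\wt H_\eps$. Then
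\[
\|\Sigma_a(\aver u)-\wt\Sigma_a(\aver{\wt u})\|_r\le C_*\,\|\eps^{-1}(H_\eps-\wt H_\eps)\|_r .
\]
Here $C_*$ is the constant of Theorem~\ref{thm:lip} with $\kappa$ replaced by
\[
\kappa_0=\ell\sqrt{\overline\Sigma_a(\overline\Sigma_a+\overline\Sigma_s)} .
\]
In particular, $C_*$ does not depend on $\eps$.
\end{theorem}
\begin{proof}
The functions $u$ and $\wt u$ solve the linear equations with $a=\eps\Sigma_a(\aver u)$, $\wt a=\eps\wt\Sigma_a(\aver{\wt u})$ and $\sigma=\Sigma_s/\eps$. By comparison, $u,\wt u\le\overline f$. We may therefore take $\overline a=\eps\overline\Sigma_a$ and $\overline\sigma=\overline\Sigma_s/\eps$. Then
\[
\kappa^2=\ell^2\,\overline\Sigma_a(\eps^2\overline\Sigma_a+\overline\Sigma_s)\le\kappa_0^2,
\]
and Theorem~\ref{thm:lip} applies.
\end{proof}

\begin{remark}
Suppose also that $\Sigma_a\ge\underline\Sigma_a>0$, as in \cite{RZ25}. Then Theorem~\ref{thm:lip}(i) gives
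\[
\bigg\|\frac{\Sigma_a(\aver u)-\wt\Sigma_a(\aver{\wt u})}{\Sigma_a(\aver u)}\aver{\wt u}\bigg\|_1\le\frac{\overline\Sigma_a}{\underline\Sigma_a}\,e^{C(1+\kappa_0)}\bigg\|\frac{H_\eps-\wt H_\eps}{\eps\Sigma_a(\aver u)}\bigg\|_1 .
\]
This is the inequality of \cite[Theorem 4.10]{RZ25} with the weight replaced by $1$, which answers the question raised there. The two inequalities compare different norms, so neither is a formal consequence of the other.
\end{remark}

\subsection{A trapping phase function}

Condition $(\cB)$ cannot be dropped from Theorem~\ref{thm:main}. For general phase functions, the exponential growth in $1/\eps$ of the constant in \cite[Theorem 3.3]{RZ25} really occurs.

\begin{theorem}\label{thm:trap}
Let $\Omega$ be the unit ball and $\Sigma_s=\Sigma_a=f=1$. There is a phase function $p$, independent of $\eps$, with the following property. For each $\eps\in(0,1]$ there is a ball $B\subset\Omega$ such that $\wt\Sigma_a=1+\one_B$ satisfies
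\[
\|\Sigma_a-\wt\Sigma_a\|_r\ge\tfrac16\,\eps^2e^{1/(2\eps)}\,\|\eps^{-1}(H_\eps-\wt H_\eps)\|_r\qquad\text{for all }1\le r\le\infty .
\]
\end{theorem}
\begin{proof}
We sort the lines by their distance $b(x,v)=|x-(x\cdot v)v|$ from the origin. For a unit vector $\xi$, let $\pi(s)=|\{v:b(\xi,v)\le s\}|$. This is positive for $s>0$ and tends to zero with $s$. Choose $b_j\downarrow0$ with
\[
b_1\le1/8,\qquad\pi(4b_1)\le1/3,\qquad\pi(4b_{j+1})\le\pi(b_j)/3 .
\]
Let $n(x,v)$ be the number of $j\ge1$ with $b(x,v)\le b_j$. It is finite almost everywhere and constant along chords. For fixed $x$, put
\[
E_j=\{v:n(x,v)=j\},\qquad E_j^+=\{v\in E_j:x\cdot v>0\}.
\]
If $|x|\ge1/4$, the measure of $\{v:n\ge j+1\}$ is at most one third of that of $\{v:n\ge j\}$, for every $j\ge0$. Hence $|E_j^+|=|E_j|/2\ge|E_{j+1}|$. For such $x$ define
\[
p(x,v,v')=\begin{cases}
\one_{E_{j-1}^+}(v')/|E_{j-1}^+|,&v\in E_j,\ j\ge1,\\[1mm]
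|E_0|^{-1}\Big(1-\sum_{j\ge1}|E_j|\,\one_{E_{j-1}^+}(v')/|E_{j-1}^+|\Big),&v\in E_0 .
\end{cases}
\]
For $|x|<1/4$, put $p(x,v,v')=\one_{E_j}(v')/|E_j|$ when $v\in E_j$ and $|E_j|>0$. In both regions $p$ is nonnegative and has integral one in each direction variable. Moreover, if $n\ge1$ and $p(x,v,v')>0$, then
\begin{equation}\label{eq:support}
n'\ge n-1\qquad\text{and}\qquad x\cdot v'\ge-1/4 .
\end{equation}

Let $a=\eps$ and $\sigma=1/\eps$, and consider
\[
U=(1+\eps^2)^{-n}+Z+\eps^{-2}e^{-1/(2\eps)},\qquad Z=e^{-(x\cdot v+3/4)/\eps} .
\]
On $\{n\ge1\}$, property \eqref{eq:support} gives
\[
\cL_a(1+\eps^2)^{-n}\ge0,\qquad\cL_aZ=\eps Z-\eps^{-1}\cK Z\ge-\eps^{-1}e^{-1/(2\eps)} .
\]
Thus $\cL_aU\ge0$ on $\{n\ge1\}$. On $\Gamma_-\cap\{n\ge1\}$ we have $x\cdot v\le-3/4$, so $U\ge1$. On $\{n=0\}$ we have $U\ge1\ge u$. Integrating along the chords with $n\ge1$ now gives
\[
\|(u-U)_+\|_\infty\le(1-e^{-2/\eps})\,\|(u-U)_+\|_\infty,
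\]
so $u\le U$ in $X$.

On $B=\{|x|<b_j\}$ we have $n\ge j$ and $Z\le e^{-1/(2\eps)}$. For large $j$ it follows that $u\le3\eps^{-2}e^{-1/(2\eps)}$ on $B\times\bbS$. Lemma~\ref{lem:test} completes the proof.
\end{proof}

\subsection{Multi-photon coefficients}

Fix $N\ge1$ and $M_0>0$, and consider absorptions of the form
\begin{equation}\label{eq:poly}
\Sigma_a(m)=\sum_{k=0}^N\sigma_{a,k}(x)\,m^k,\qquad0\le\sigma_{a,k}\le M_0 .
\end{equation}
We illuminate with multiples $\lambda f$, $\lambda>0$, of one profile. Throughout this subsection, $\Sigma_s$ and $f$ satisfy $(\cA)$, the phase function satisfies $(\cC)$, and $\ell=1$. Constants may depend on $d$, $\omega$, $N$, $M_0$, $\overline\Sigma_s$, $\underline f$, $\overline f$ and the range of $\lambda$. They do not depend on $\eps$ or on the functions $\sigma_{a,k}$.

The existence and uniqueness in the next lemma are due to \cite[Corollary 3.1]{RZ25} for smooth domains and positive $\sigma_{a,0}$. What we need in addition is a uniform domain of analyticity.

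\begin{lemma}\label{lem:analytic}
For each $\lambda>0$, problem \eqref{eq:model} with source $\lambda f$ has a unique nonnegative solution $u_\lambda$. Given $0<\lambda_-<\lambda_+$, there are $\rho,C>0$ such that $\lambda\mapsto u_\lambda$ extends from $[\lambda_-,\lambda_+]$ to an $L^\infty(X)$-valued holomorphic function, bounded by $C$, on
\[
V=\{z\in\mathbb C:\operatorname{dist}(z,[\lambda_-,\lambda_+])<\rho\}.
\]
\end{lemma}
\begin{proof}
Let $\sigma=\Sigma_s/\eps$, and let $u^0$ solve $\cL_0u^0=0$ with source $f$. The problem is equivalent to
\[
\Phi(\lambda,u):=u-\lambda u^0+\eps\cL_0^{-1}\big(\Sigma_a(\aver u)u\big)=0 .
\]
By Lemma~\ref{lem:resolvent}, $\Phi$ is a polynomial map on $\mathbb C\times L^\infty(X)$ with uniformly bounded coefficients.

\emph{Step 1: the derivative.} Let $u$ be a nonnegative solution for some $\lambda\in[\lambda_-,\lambda_+]$. As in \eqref{eq:twosided}, $c\le u\le C$. Put
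\[
a=\eps\Sigma_a(\aver u),\qquad b=\sum_{k=1}^Nk\sigma_{a,k}\aver u^{k-1}\ge0,\qquad\cG\xi=\eps\aver{\cL_a^{-1}(u\xi)} .
\]
The operator $I+\cL_0^{-1}a$ has inverse $I-\cL_a^{-1}a$. The equation $\partial_u\Phi\,\phi=g$ is therefore equivalent to
\[
\phi+\eps\cL_a^{-1}(ub\aver\phi)=g-\cL_a^{-1}(ag).
\]
To bound $(\partial_u\Phi)^{-1}$, it suffices to bound $(I+\cG b)^{-1}$ on $L^\infty(\Omega)$.

We have $\int_\Omega\xi\,\cG\xi\ge0$ for real $\xi$. This is the positivity used in the proof of \cite[Theorem 2.5]{RZ25}, and we include the argument. Let $y=u^{-1}\cL_a^{-1}(u\xi)$. Since $\cL_au=0$,
\[
2y\,\cL_a(uy)-\cL_a(uy^2)=\sigma\int p\,u'\,(y-y')^2\,dv'\ge0 .
\]
Also $\int_X\cL_a(uy^2)\ge0$, because $y$ vanishes on $\Gamma_-$. Hence $\int_\Omega\xi\,\cG\xi=\eps\int_Xy\,\cL_a(uy)\ge0$.

Now suppose that $\xi+s\cG(b\xi)=\chi$ with $0\le s\le1$. Multiplying by $b\xi$ and integrating gives $\|\sqrt b\,\xi\|_2\le\|\sqrt b\,\chi\|_2$. In particular $\|b\xi\|_1\le C\|\chi\|_\infty$. Since $\eps(1+\overline\sigma)\le C$, Lemma~\ref{lem:interp} with a small fixed $\eta$ gives
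\[
\|\xi\|_\infty\le\|\chi\|_\infty+\tfrac12\|\xi\|_\infty+C\|b\xi\|_1 .
\]
Thus $\|\xi\|_\infty\le C\|\chi\|_\infty$. By the method of continuity in $s$, the operator $I+\cG b$ is invertible, and $\|(\partial_u\Phi)^{-1}\|\le C$.

\emph{Step 2: continuation.} Choose $\rho'$ small, and then $\rho$ much smaller. For $|z-\lambda|<\rho$, the map
\[
\phi\mapsto\phi-\big(\partial_u\Phi(\lambda,u)\big)^{-1}\Phi(z,\phi)
\]
is a contraction of the complex ball $\|\phi-u\|_\infty\le\rho'$. Its fixed point is holomorphic in $z$ and real for real $z$. For real $z$ it is also positive, provided that $\rho'<c$. The radii are uniform, so every nonnegative solution lies on a continuous branch of such solutions over all of $[\lambda_-,\lambda_+]$. Two branches that meet coincide, by local uniqueness.

For small $\lambda$ there is exactly one nonnegative solution. Indeed, consider the map sending $m$ to the average of the linear solution with absorption $\eps\Sigma_a(m)$. It preserves the set $\{0\le m\le\lambda\overline f\}$. By \eqref{eq:identity} and Lemma~\ref{lem:resolvent}, its Lipschitz constant in $L^\infty$ is $O(\lambda)$. After decreasing $\lambda_-$, we conclude that there is exactly one branch. The local holomorphic extensions agree on overlaps by the identity theorem.
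\end{proof}

\begin{theorem}\label{thm:poly}
Let $\Lambda\subset(0,\infty)$ be any compact interval of positive length. Let $\Sigma_a$ and $\wt\Sigma_a$ have the form \eqref{eq:poly}, and let $H_\eps^\lambda$ and $\wt H_\eps^\lambda$ be their data for the source $\lambda f$.
\begin{enumerate}
\item[(i)] Fix $\eps$ and $\Sigma_a$. For almost every $(\lambda_0,\dots,\lambda_N)\in\Lambda^{N+1}$, the only $\wt\Sigma_a$ with $\wt H_\eps^{\lambda_i}=H_\eps^{\lambda_i}$ for all $i$ is $\Sigma_a$ itself.
\item[(ii)] There is an integer $n$, independent of $\eps$, $\Sigma_a$ and $\wt\Sigma_a$, with the following property. If $\lambda_0,\dots,\lambda_n$ divide $\Lambda$ into $n$ equal parts, then for $1\le r\le\infty$,
\[
\sum_{k=0}^N\|\sigma_{a,k}-\wt\sigma_{a,k}\|_r\le C_r\sum_{i=0}^n\big\|\eps^{-1}(H_\eps^{\lambda_i}-\wt H_\eps^{\lambda_i})\big\|_r ,
\]
where $C_r$ is also independent of $\eps$, $\Sigma_a$ and $\wt\Sigma_a$.
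\end{enumerate}
\end{theorem}
\begin{proof}
Write $m_\lambda=\aver{u_\lambda}$ and $\wt m_\lambda=\aver{\wt u_\lambda}$. Consider
\[
R_\lambda=\sum_{k=0}^N(\sigma_{a,k}-\wt\sigma_{a,k})\,m_\lambda^k=\big[\Sigma_a(m_\lambda)-\wt\Sigma_a(\wt m_\lambda)\big]+\big[\wt\Sigma_a(\wt m_\lambda)-\wt\Sigma_a(m_\lambda)\big].
\]
Theorem~\ref{thm:main} bounds the first bracket. By \eqref{eq:identity} and Lemma~\ref{lem:resolvent}, the $L^r$ norm of the second bracket is at most a constant times that of the first. Hence
\begin{equation}\label{eq:R}
\|R_\lambda\|_r\le C_r\|\eps^{-1}(H_\eps^\lambda-\wt H_\eps^\lambda)\|_r,\qquad\lambda\in\Lambda .
\end{equation}
It remains to find, at almost every $x$, $N+1$ separated values among the $m_{\lambda_i}(x)$.

Let $\lambda_+=\max\Lambda$. By \eqref{eq:twosided}, $m_{\lambda_+}\ge2c_1$ for some $c_1>0$. Choose $0<\lambda_-\le\min\Lambda$ with $\lambda_-\overline f\le c_1$, so that $m_{\lambda_+}-m_{\lambda_-}\ge c_1$. We expand the function of Lemma~\ref{lem:analytic} in Taylor series on finitely many discs and shrink $\rho$. By the Cauchy estimates, we obtain jointly measurable representatives such that, for almost every $x$, the function $z\mapsto m_z(x)$ belongs to
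\[
\mathcal F=\big\{Q\text{ holomorphic on }V:\ |Q|\le C,\ |Q(\lambda_+)-Q(\lambda_-)|\ge c_1\big\}.
\]

No member of $\mathcal F$ is constant. So for almost every $x$, the set $\{(\lambda,\lambda')\in\Lambda^2:m_\lambda(x)=m_{\lambda'}(x)\}$ is null. By Fubini's theorem, for almost every tuple the numbers $m_{\lambda_0}(x),\dots,m_{\lambda_N}(x)$ are distinct for almost every $x$. If the data agree, \eqref{eq:R} shows that the polynomial $\sum_k(\sigma_{a,k}-\wt\sigma_{a,k})(x)\,m^k$ vanishes at these $N+1$ points. This proves (i).

By Montel's theorem, $\mathcal F$ is compact. By the identity theorem, none of its members is constant on $\Lambda$. Hence there are $c_2,C_2>0$ such that every member has oscillation at least $c_2$ on $\Lambda$ and Lipschitz constant at most $C_2$ there. Choose $n$ with $C_2|\Lambda|/n\le c_2/(4N)$. Then the real numbers $m_{\lambda_i}(x)$ span a range of at least $c_2/2$, and consecutive ones differ by at most $c_2/(4N)$. So $N+1$ of them are pairwise at least $c_2/(4N)$ apart. Lagrange interpolation at these nodes gives
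\[
|\sigma_{a,k}(x)-\wt\sigma_{a,k}(x)|\le C\sum_{i=0}^n|R_{\lambda_i}(x)|,
\]
and (ii) follows from \eqref{eq:R}.
\end{proof}

\begin{remark}
The uniqueness result \cite[Corollary 3.4]{RZ25} uses $N+1$ strictly ordered sources and a smallness condition. Ordering alone does not suffice, as the following example shows.

Take the unit ball, $N=\eps=1$ and $\Sigma_s=0$. Let $S=\{|x|>1/2\}$ and $B=\{|x|<1/4\}$. Let $u_0$ and $u_1$ be the linear solutions with absorptions $1$ and $1+\one_S$ and sources $f_0=1$ and $f_1$, and put $m_i=\aver{u_i}$. On a chord that meets $B$, set $f_1=e^s$, where $s\ge1/2$ is the length of its first passage through $S$. On the other chords, let $f_1$ be a constant so large that $m_1\ge3$ on $S$. Then $f_1>f_0$, but $m_1=m_0$ on $B$.

Both $u_0$ and $u_1$ solve \eqref{eq:model} for
\[
(\sigma_{a,0},\sigma_{a,1})=\Big(1-\frac{m_0}{m_1-m_0},\ \frac1{m_1-m_0}\Big)\ \text{ on }S,\qquad(\sigma_{a,0},\sigma_{a,1})=(1,0)\ \text{ elsewhere}.
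\]
Changing this pair to $(1-m_0/2,\,1/2)$ on $B$ leaves both data unchanged.
\end{remark}

\section{Concluding remarks}

We have shown that the reconstruction of absorption from absorbed energy is Lipschitz stable uniformly in the Knudsen number, with no boundary weight and no smoothness of the coefficients. The stability constant is governed by the size $\kappa$ of the medium in diffusion lengths. It can degenerate as $\eps\to0$ only if scattering concentrates on small sets of directions, and even then a uniform H\"older estimate holds. The same bounds give stable recovery of the multi-photon coefficients from any prescribed range of intensities.

Some questions are not settled here. We do not know whether the $L^\infty$ estimate holds under $(\cB)$ alone, or whether the exponent in Theorem~\ref{thm:holder} has the optimal order. The number of illuminations in Theorem~\ref{thm:poly}(ii) comes from a compactness argument. It would be useful to know whether $N+1$ suitably chosen large intensities already give a uniform estimate.

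\begin{thebibliography}{99}\small
\bibitem{BJJ} G.~Bal, A.~Jollivet and V.~Jugnon, \emph{Inverse transport theory of photoacoustics}, Inverse Problems, 26 (2010).
\bibitem{BKT} G.~Bao, M.~Karamehmedovi\'c and F.~Triki, \emph{Local reconstruction of coefficients in quantitative photoacoustic tomography}, arXiv:2606.15222.
\bibitem{BKNR} H.~Berestycki, A.~Kiselev, A.~Novikov and L.~Ryzhik, \emph{The explosion problem in a flow}, J. Anal. Math., 110 (2010).
\bibitem{DFRV} E.~Dematt\`e, A.~Felisi, A.~R\"uland and J.~J.~L.~Vel\'azquez, \emph{Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer}, arXiv:2605.20899.
\bibitem{ES} H.~Egger and M.~Schlottbom, \emph{An $L^p$ theory for stationary radiative transfer}, Appl. Anal., 93 (2014).
\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci., 19 (2019).
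\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988).
\bibitem{INRZ} G.~Iyer, A.~Novikov, L.~Ryzhik and A.~Zlato\v s, \emph{Exit times of diffusions with incompressible drift}, SIAM J. Math. Anal., 42 (2010).
\bibitem{LLU} R.-Y.~Lai, Q.~Li and G.~Uhlmann, \emph{Inverse problems for the stationary transport equation in the diffusion scaling}, SIAM J. Appl. Math., 79 (2019).
\bibitem{LRZ} R.-Y.~Lai, K.~Ren and T.~Zhou, \emph{Inverse transport and diffusion problems in photoacoustic imaging with nonlinear absorption}, SIAM J. Appl. Math., 82 (2022).
\bibitem{MR} A.~V.~Mamonov and K.~Ren, \emph{Quantitative photoacoustic imaging in the radiative transport regime}, Commun. Math. Sci., 12 (2014).
\bibitem{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math., 14 (1961).
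\bibitem{RZhang} K.~Ren and R.~Zhang, \emph{Nonlinear quantitative photoacoustic tomography with two-photon absorption}, SIAM J. Appl. Math., 78 (2018).
\bibitem{RZ21} K.~Ren and Y.~Zhong, \emph{Unique determination of absorption coefficients in a semilinear transport equation}, SIAM J. Math. Anal., 53 (2021).
\bibitem{RZ25} K.~Ren and Y.~Zhong, \emph{Forward and inverse problems of a semilinear transport equation}, arXiv:2509.06183.
\bibitem{St} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier, 15 (1965).
\bibitem{WZ} C.~Wang and T.~Zhou, \emph{On iterative algorithms for quantitative photoacoustic tomography in the radiative transport regime}, arXiv:1704.04105.
\bibitem{ZZ} H.~Zhao and Y.~Zhong, \emph{Instability of an inverse problem for the stationary radiative transport near the diffusion limit}, SIAM J. Math. Anal., 51 (2019).
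\end{thebibliography}
\end{document}
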